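\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage[margin=2.25cm]{geometry}
\usepackage{hyperref}

\title[Weak amenability of amalgamated free products]{An elementary proof of weak amenability for amalgamated free products of discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum groups, weak amenability, amalgamated free products}
\subjclass[2020]{46L67, 46L07, 46L09}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ir}{Irr}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\A}{\mathcal{A}}
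\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\Delta}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\h}{\widehat}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{abstract}
We give a short proof of Freslon's theorem that a free product of discrete quantum groups with Cowling-Haagerup constant $1$, amalgamated over a finite quantum subgroup, has Cowling-Haagerup constant $1$. The free product of multipliers is factorized through a Hilbert space by an explicit formula, and its norm is bounded by a telescoping sum. Neither Khintchine inequalities nor approximation by completely positive maps are needed.
\end{abstract}

\maketitle

\section{Introduction}

Weak amenability asks for an approximate identity made of finitely supported multipliers with uniformly bounded completely bounded norms. The best bound is the \emph{Cowling-Haagerup constant} $\Lambda_{cb}$. On a free product there is an obvious candidate for such an approximate identity, obtained by multiplying along reduced words the multipliers given on the factors. The difficulty is to control its norm, since a small loss at each letter could accumulate along a long word.

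M. Bo\.{z}ejko and M.A. Picardello \cite{BP} treated free products of amenable groups, with amalgamation over a compact open subgroup. E. Ricard and Q. Xu \cite{RX} then showed that the condition $\Lambda_{cb} = 1$ passes to free products of discrete groups. A. Freslon extended this to discrete quantum groups in \cite{F12}, and to finite amalgams in \cite{F15}.

\begin{thmintro}[Freslon]
If the discrete quantum groups $\h{\G}_{i}$, $i\in I$, all satisfy $\Lambda_{cb}(\h{\G}_{i}) = 1$ and share a finite quantum subgroup $\h{\HH}$, then $\Lambda_{cb}(\ast_{\h{\HH}}\h{\G}_{i}) = 1$.
\end{thmintro}

The proof in \cite{F15} rests on an amalgamated version of \cite[Prop 4.11]{RX}, hence on the Khintchine inequalities for reduced free products. To apply it, one perturbs each multiplier into a unital completely positive map with values in a larger algebra, makes this map compatible with the amalgam, and controls the error in three different norms. Later works on graph products, by E. Reckwerdt \cite{Re}, M. Borst \cite{Bor} and S. Das and P.S. Ghosh \cite{DG}, keep the same outline: an estimate for each word length, and a comparison with a positive map or kernel.

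Our purpose is to prove the theorem, in full generality, with neither of these two steps. The idea is best seen on a free product of groups. On each factor, write $\ph(g^{-1}g') = \langle\eta(g), \xi(g')\rangle$ with $\ph(e) = 1$ and vectors of norm close to $1$, and set $\xi^{\circ}(g) = \xi(g) - \ph(g)\xi(e)$. Then $\|\xi^{\circ}(g)\|^{2}\leqslant 1 - |\ph(g)|^{2} + \kappa$ for some small $\kappa$. The product function has a factorization by vectors $\Xi(w)$ which, when a letter $g$ is appended to a reduced word $w$, satisfy
\begin{equation*}
\|\Xi(wg)\|^{2} = |\ph(g)|^{2}\|\Xi(w)\|^{2} + \|\xi^{\circ}(g)\|^{2}.
\end{equation*}
If $|\ph(g)|\leqslant q < 1$ for $g\neq e$, induction gives $\|\Xi(w)\|^{2}\leqslant 1 + \kappa/(1-q^{2})$, whatever the length of $w$. For quantum groups, the numbers $\ph(g)$ become matrices and the computation is unchanged. Apart from the basic theory of compact quantum groups and of their free products, the only result we use is Wittstock's factorization theorem.

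Several ingredients come from earlier work. Products of positive definite functions along reduced words are due to M. Bo\.{z}ejko \cite{Boz} (see F. Boca \cite{Boc} for completely positive maps and amalgamation), and splitting off the cyclic vector is a standard device in that positive setting. The vectors $\Xi(w)$ are modelled on the geometric series which factorize the kernel $z^{d(x, y)}$ on a tree; these, and the use of analyticity in $z$, go back to T. Pytlik and R. Szwarc \cite{PS}. Damping and truncating the product multiplier is the scheme of \cite{BP, RX}, and averaging over the amalgam is also the first step in \cite{F15}. What is new, as far as we know, is the direct estimate of Proposition \ref{prop:main} for multipliers which are not positive.

Section \ref{sec:preliminaries} fixes notation and proves the form of Gilbert's criterion that we need. The theorem is proved in Section \ref{sec:permanence}. Section \ref{sec:relative}, which is independent of the rest, records a shortcut to the other principal result of \cite{F15}, on relative amenability.

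\section{Preliminaries}\label{sec:preliminaries}

Inner products are linear in the second variable, $\imath$ is the identity map, and $|T|^{2} = T^{*}T$.

\subsection{Discrete quantum groups}

We refer to \cite{Wo} for the following facts. A discrete quantum group $\h{\G}$ is described by the Hopf $*$-algebra $\A = \Pol(\G)$ of its compact dual, with coproduct $\D(a) = \sum a_{(1)}\otimes a_{(2)}$, counit $\eps$, invertible antipode $S$ and faithful Haar state $h$. The GNS construction $(L^{2}(\G), \Omega)$ of $h$ gives the completion $C_{\text{red}}(\G)$ of $\A$.

By a \emph{representation} we mean a unitary matrix $u\in M_{n}(\A)$ with $\D(u_{ij}) = \sum_{k}u_{ik}\otimes u_{kj}$. It satisfies $\eps(u_{ij}) = \delta_{ij}$ and $S(u_{ij}) = u_{ji}^{*}$. The tensor product $u\otimes v$ has entries $u_{ij}v_{kl}$. We fix a set $\Ir(\G)$ of representatives of the irreducible representations. Their entries form a basis of $\A$. By the orthogonality relations, entries of distinct elements of $\Ir(\G)$ are orthogonal in $L^{2}(\G)$, as are their adjoints, and for each $u\in\Ir(\G)$ there are linearly independent vectors $f_{j}$ in a Hilbert space such that
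\begin{equation}\label{eq:schur}
h(u_{ij}u_{kl}^{*}) = \delta_{ik}\langle f_{j}, f_{l}\rangle.
\end{equation}

\subsection{Quantum subgroups and free products}

A quantum subgroup $\h{\HH}$ of $\h{\G}$ is given by a Hopf $*$-subalgebra $\B = \Pol(\HH)$ of $\A$, and then $\Ir(\HH)\subset\Ir(\G)$. The projection $\E : \A\to\B$ which kills the entries of the other irreducible representations extends to a conditional expectation on $C_{\text{red}}(\G)$ \cite[Prop 2.2]{Ve}.

Until the end of Section \ref{sec:permanence}, $\h{\HH}$ is \emph{finite}, i.e. $N = \dim\B < \infty$. Then $h$ is a trace on $\B$ \cite{VD}, so that the elements $\sqrt{d_{s}}\,s_{kl}$, where $s\in\Ir(\HH)$ and $d_{s} = \dim s$, form an orthonormal basis of $\B$. The element
\begin{equation}\label{eq:p}
p = \frac{1}{N}\sum_{s\in\Ir(\HH)}d_{s}\sum_{k}s_{kk}
\end{equation}
is a convex combination of the $s_{kk}$, and it is characterized by $h(p^{*}b) = \eps(b)/N$ for all $b\in\B$. It follows that $\eps(p) = 1$ and $bp = \eps(b)p$. Hence $p = p^{*}p$ is self-adjoint, and $pb = \eps(b)p$ as well.

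Suppose that $\h{\HH}$ is a quantum subgroup of each $\h{\G}_{i}$, and set $\A_{i} = \Pol(\G_{i})$ and $\A_{i}^{\circ} = \A_{i}\cap\ker\E$. The \emph{amalgamated free product} $\h{\G} = \ast_{\h{\HH}}\h{\G}_{i}$ (see \cite{Wa, Ve}) has as its Hopf $*$-algebra the algebraic amalgamated free product
\begin{equation}\label{eq:words}
\A = \B\oplus\bigoplus_{n\geqslant 1}\ \bigoplus_{i_{1}\neq i_{2}\neq\dots\neq i_{n}}\A_{i_{1}}^{\circ}\otimes_{\B}\dots\otimes_{\B}\A_{i_{n}}^{\circ},
\end{equation}
and $\E$ is the projection onto the first summand. A product $w = a_{1}\cdots a_{n}$ with $a_{j}\in\A_{i_{j}}^{\circ}$ and $i_{j}\neq i_{j+1}$ is a \emph{reduced word} of \emph{type} $(i_{1}, \dots, i_{n})$. We write $w_{<j} = a_{1}\cdots a_{j-1}$ and $w_{>j} = a_{j+1}\cdots a_{n}$; an empty product equals $1$ and has empty type. For two reduced words $v = a_{1}\cdots a_{m}$ and $w = b_{1}\cdots b_{n}$, we have $\E(v^{*}w) = 0$ if the types differ. Otherwise $\E(v^{*}w) = c_{n}$, where
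\begin{equation}\label{eq:c}
c_{0} = 1 \quad\text{and}\quad c_{j} = \E(a_{j}^{*}c_{j-1}b_{j}).
\end{equation}

We call $u^{1}\otimes\dots\otimes u^{n}$ an \emph{alternating product} if $u^{j}\in\Ir(\G_{i_{j}})\setminus\Ir(\HH)$ and $i_{j}\neq i_{j+1}$. The entries of the alternating products span $\ker\E$, so every element of $\Ir(\G)\setminus\Ir(\HH)$ is contained in one of them.

\subsection{Approximation properties}

For a linear map $\xi$ from $\A = \Pol(\G)$ to a Hilbert space $K$ and a representation $u\in M_{n}(\A)$, we see the matrix $\xi(u) = [\xi(u_{ij})]$ as an operator $\C^{n}\to K^{n}$, and we set
\begin{equation*}
\|\xi\| = \sup_{u}\|\xi(u)\|.
\end{equation*}
Since $\xi(u)$ respects direct sums and unitary equivalence, the supremum can be taken over any family of representations in which every irreducible occurs as a subrepresentation.

The \emph{multiplier} associated with a linear functional $\ph$ on $\A$ is $m_{\ph} = (\ph\otimes\imath)\circ\D$. In the notation of \cite{F15}, this is $m_{a}$ for $a = (\ph(u))_{u\in\Ir(\G)}$. We write $\|\ph\|_{cb}$ for its completely bounded norm on $C_{\text{red}}(\G)$. For instance $m_{\eps\circ\E} = \E$, so $\|\eps\circ\E\|_{cb} = 1$. The \emph{support} of $\ph$ is the set of $u\in\Ir(\G)$ with $\ph(u)\neq 0$.

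\begin{de}
The constant $\Lambda_{cb}(\h{\G})\in[1, \infty]$ is the infimum of the numbers $C$ such that $\eps$ is a pointwise limit of finitely supported functionals $\ph$ with $\|\ph\|_{cb}\leqslant C$.
\end{de}

A \emph{factorization} of $\ph$ is a pair of linear maps $\xi, \eta$ from $\A$ to a Hilbert space such that
\begin{equation*}
\ph(a^{*}b) = \langle\eta(a), \xi(b)\rangle \qquad (a, b\in\A).
\end{equation*}
The next statement is Gilbert's criterion \cite{BF}, whose quantum version is due to M. Daws \cite{Da}. As our formulation differs from his, we include a proof, along the lines of P. Jolissaint's \cite{Jo}.

\begin{prop}\label{prop:gilbert}
We have $\|\ph\|_{cb}\leqslant C$ if and only if $\ph$ has a factorization with $\|\xi\|^{2}, \|\eta\|^{2}\leqslant C$.
\end{prop}

\begin{proof}
If $\|\ph\|_{cb}\leqslant C$, Wittstock's theorem \cite[Thm 8.4]{Pa} gives a $*$-representation $\pi$ of $C_{\text{red}}(\G)$ on a Hilbert space $K$ and operators $X, Y : L^{2}(\G)\to K$ of norm at most $\sqrt{C}$ with $m_{\ph}(x) = Y^{*}\pi(x)X$. Set $\xi(b) = \sum\pi(b_{(1)})XS(b_{(2)})\Omega$, and define $\eta$ likewise from $Y$. Then $\xi(u) = \pi(u)(X\otimes 1)u^{*}(\Omega\otimes 1)$ has norm at most $\sqrt{C}$, as does $\eta(u)$, and
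\begin{equation*}
\langle\eta(a), \xi(b)\rangle = \sum\ph(a_{(1)}^{*}b_{(1)})\,h\big(S(a_{(3)})^{*}a_{(2)}^{*}b_{(2)}S(b_{(3)})\big) = \ph(a^{*}b).
\end{equation*}

Conversely, given a factorization in $K$, set $X(b\Omega) = \sum\xi(S^{-1}(b_{(1)}))\otimes b_{(2)}\Omega\in K\otimes L^{2}(\G)$, and define $Y$ likewise from $\eta$. For $u\in\Ir(\G)$ we have $X(u_{ij}^{*}\Omega) = \sum_{k}\xi(u_{ki})\otimes u_{kj}^{*}\Omega$. Identifying $u_{ij}^{*}\Omega$ with $e_{i}\otimes f_{j}$ by \eqref{eq:schur}, we see that $X$ is the orthogonal direct sum of the operators $\xi(u)\otimes 1$. Thus $\|X\| = \|\xi\|$ and $\|Y\| = \|\eta\|$. For $a, b, x\in\A$, the identities $h(y)1 = \sum y_{(1)}h(y_{(2)})$ and $\sum y_{(2)}S^{-1}(y_{(1)}) = \eps(y)1$ give
\begin{align*}
\langle Ya\Omega, (1\otimes x)Xb\Omega\rangle & = \sum\ph\big(S^{-1}(a_{(1)})^{*}S^{-1}(b_{(1)})\big)\,h(a_{(2)}^{*}xb_{(2)}) \\
& = \sum\ph\big(S^{-1}(a_{(1)})^{*}a_{(2)}^{*}x_{(1)}b_{(2)}S^{-1}(b_{(1)})\big)\,h(a_{(3)}^{*}x_{(2)}b_{(3)}) = h(a^{*}m_{\ph}(x)b).
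\end{align*}
Hence $m_{\ph}(x) = Y^{*}(1\otimes x)X$ and $\|\ph\|_{cb}\leqslant C$.
\end{proof}

Exchanging $\xi$ and $\eta$ gives a factorization of the functional $\ph^{*}(a) = \overline{\ph(a^{*})}$. Since $\ph = \langle\eta(1), \xi(\cdot)\rangle$ and $\ph^{*} = \langle\xi(1), \eta(\cdot)\rangle$, every representation $u$ satisfies
\begin{equation}\label{eq:sup}
\|\ph(u)\|\leqslant\|\ph\|_{cb} \quad\text{and}\quad \|\ph^{*}(u)\|\leqslant\|\ph\|_{cb}.
\end{equation}

\section{Permanence results}\label{sec:permanence}

We first prepare the multipliers on a single factor, and then form their free product.

\subsection{Invariant multipliers}

Let $\h{\G}$ be any discrete quantum group containing $\h{\HH}$.

\begin{de}
A functional $\ph$ on $\A$ is \emph{unital} if $\ph(1) = 1$, and \emph{invariant} if $\ph(bab') = \eps(b)\ph(a)\eps(b')$ for all $a\in\A$ and $b, b'\in\B$. If a Hilbert space $K$ carries a unital $*$-representation of $\B$, a linear map $\xi : \A\to K$ is \emph{equivariant} if $\xi(bab') = \eps(b')\,b\,\xi(a)$ for all such $a, b, b'$.
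\end{de}

\begin{lem}\label{lem:averaging}
Assume that $\|\ph\|_{cb}\leqslant C$. The functional $\wt{\ph}(a) = \ph(pap)$ is invariant and has a factorization by equivariant maps with $\|\wt{\xi}\|^{2}, \|\wt{\eta}\|^{2}\leqslant C$. It is finitely supported if $\ph$ is, and it equals $\ph$ if $\ph$ is invariant.
\end{lem}

\begin{proof}
Take $\xi, \eta : \A\to K$ from Proposition \ref{prop:gilbert}. Let $\wt{K}$ be the space of linear maps $f : \B\to K$, with the normalized Hilbert-Schmidt norm
\begin{equation*}
\|f\|^{2} = \frac{1}{N}\sum_{s\in\Ir(\HH)}d_{s}\sum_{k, l}\|f(s_{kl})\|^{2}.
\end{equation*}
As $h$ is a trace on $\B$, the formula $(bf)(c) = f(cb)$ defines a $*$-representation of $\B$ on $\wt{K}$. The maps given by $\wt{\xi}(a)(c) = \xi(cap)$ and $\wt{\eta}(a)(c) = \eta(cap)$ are equivariant. They factorize $\wt{\ph}$ because $\sum_{k, l}s_{kl}^{*}s_{kl} = d_{s}$ and $\sum_{s}d_{s}^{2} = N$.

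Set $\xi'(a) = \xi(ap)$. By \eqref{eq:p}, $\xi'(u)$ is a convex combination of diagonal blocks of the matrices $\xi(u\otimes s)$, so $\|\xi'\|\leqslant\|\xi\|$. For a unit vector $x$ we get
\begin{equation*}
\|\wt{\xi}(u)x\|^{2} = \frac{1}{N}\sum_{s\in\Ir(\HH)}d_{s}\sum_{l}\|\xi'(s\otimes u)(e_{l}\otimes x)\|^{2}\leqslant C,
\end{equation*}
and similarly for $\wt{\eta}$. If $u$ is in the support of $\wt{\ph}$, then for some $s, t\in\Ir(\HH)$ the representation $s\otimes u\otimes t$ contains an element $v$ of the support of $\ph$. By Frobenius reciprocity $u\subset\overline{s}\otimes v\otimes\overline{t}$, which proves the assertion on supports. The assertions on invariance follow from $bp = pb = \eps(b)p$ and $\eps(p) = 1$.
\end{proof}

We now remove from a factorization its value at $1$. The loss is measured by
\begin{equation*}
\kappa(C) = C\left(1 + 2\sqrt{2C(C-1)} + C(C-1)\right) - 1 \qquad (C\geqslant 1).
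\end{equation*}
All that matters about this nonnegative function is that $\kappa(C)\to\kappa(1) = 0$ as $C\to 1$.

\begin{lem}\label{lem:centering}
Let $\ph$ be unital and invariant, with $\|\ph\|_{cb}\leqslant C$. There are equivariant maps $\xi^{\circ}, \eta^{\circ} : \A\to K$ such that, for all $a, b\in\A$ and every representation $u$,
\begin{gather}
\langle\eta^{\circ}(a), \xi^{\circ}(b)\rangle = \ph(a^{*}b) - \ph(a^{*})\ph(b), \label{eq:covariance} \\
|\xi^{\circ}(u)|^{2} + |\ph(u)|^{2}\leqslant 1 + \kappa(C) \quad\text{and}\quad |\eta^{\circ}(u)|^{2} + |\ph^{*}(u)|^{2}\leqslant 1 + \kappa(C). \label{eq:pythagoras}
\end{gather}
\end{lem}

\begin{proof}
Let $\xi, \eta : \A\to K$ be the equivariant factorization of $\ph$ given by Lemma \ref{lem:averaging}. Set $k = \xi(1)$, $l = \eta(1)$ and
\begin{equation*}
\xi^{\circ}(a) = \xi(a) - \ph(a)k, \qquad \eta^{\circ}(a) = \eta(a) - \ph^{*}(a)l.
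\end{equation*}
These maps are equivariant because $\B$ acts on $k$ and $l$ through $\eps$. Since $\langle l, k\rangle = 1$, expanding the inner product gives \eqref{eq:covariance}, and also $\|l-k\|^{2}\leqslant 2(C-1)$. For $y\in K$ and $t = \langle l, y\rangle$, we therefore have
\begin{equation*}
\|y - tk\|^{2} + |t|^{2} = \|y\|^{2} + 2\operatorname{Re}\big(\overline{t}\langle l-k, y\rangle\big) + (\|k\|^{2}-1)|t|^{2}\leqslant\frac{1+\kappa(C)}{C}\|y\|^{2}.
\end{equation*}
Summing over the coordinates $y$ of $\xi(u)x$, where $x$ is a unit vector, yields $\|\xi^{\circ}(u)x\|^{2} + \|\ph(u)x\|^{2}\leqslant 1 + \kappa(C)$. The second inequality is obtained by exchanging $\xi$ and $\eta$.
\end{proof}

\subsection{Amalgamated free products}

From now on $\h{\G} = \ast_{\h{\HH}}\h{\G}_{i}$. The \emph{free product} of unital invariant functionals $\ph_{i}$ on $\A_{i}$ is the functional $\ph$ on $\A$ which equals $\eps$ on $\B$ and is given on reduced words by
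\begin{equation*}
\ph(a_{1}\cdots a_{n}) = \ph_{i_{1}}(a_{1})\cdots\ph_{i_{n}}(a_{n}).
\end{equation*}
The right-hand side is $\B$-balanced, so $\ph$ is well defined by \eqref{eq:words}. It is invariant, it extends each $\ph_{i}$, and $\ph^{*}$ is the free product of the $\ph_{i}^{*}$. Here is the key estimate.

\begin{prop}\label{prop:main}
Let $\ph_{i}$ be unital invariant functionals with $\|\ph_{i}\|_{cb}\leqslant C$. Assume that $\|\ph_{i}(u)\|$ and $\|\ph_{i}^{*}(u)\|$ are at most $q\in[0, 1)$ for all $i$ and all $u\in\Ir(\G_{i})\setminus\Ir(\HH)$. Then their free product satisfies
\begin{equation*}
\|\ph\|_{cb}\leqslant M := 1 + \frac{\kappa(C)}{1-q^{2}}.
\end{equation*}
\end{prop}

\begin{proof}
Take $\xi_{i}^{\circ}, \eta_{i}^{\circ} : \A_{i}\to K_{i}$ from Lemma \ref{lem:centering}. Let $L_{i}$ be the Hilbert space obtained from $\A\otimes_{\B}K_{i}$ and the positive form $\langle x\otimes k, y\otimes l\rangle = \langle k, \E(x^{*}y)l\rangle$. Define $\Xi : \A\to\C\oplus\bigoplus_{i}L_{i}$ by $\Xi(b) = \eps(b)\oplus 0$ for $b\in\B$ and, for a reduced word $w = b_{1}\cdots b_{n}$ of type $(i_{1}, \dots, i_{n})$, by
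\begin{equation}\label{eq:Xi}
\Xi(w) = \ph(w)\oplus\sum_{j=1}^{n}w_{<j}\otimes\xi_{i_{j}}^{\circ}(b_{j})\,\ph(w_{>j}),
\end{equation}
where the $j$-th term lies in $L_{i_{j}}$. Each term is $\B$-balanced by equivariance and invariance, so $\Xi$ is well defined. Define $\Theta$ in the same way from $\eta_{i}^{\circ}$ and $\ph^{*}$. By Proposition \ref{prop:gilbert}, it suffices to show that $\Xi$ and $\Theta$ factorize $\ph$ and that $\|\Xi\|^{2}, \|\Theta\|^{2}\leqslant M$.

\emph{The factorization.} The identity $\langle\Theta(v), \Xi(w)\rangle = \ph(v^{*}w)$ holds by invariance if $v$ or $w$ is in $\B$. Let then $v = a_{1}\cdots a_{m}$ and $w = b_{1}\cdots b_{n}$ be reduced words, and let $\ell\geqslant 0$ be the length of the longest common initial segment of their types. For $0\leqslant j\leqslant\ell$, define $c_{j}$ by \eqref{eq:c} and set
\begin{equation*}
D_{j} = \ph(v_{>j}^{*}c_{j}w_{>j}) - \ph(v_{>j}^{*})\eps(c_{j})\ph(w_{>j}),
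\end{equation*}
where $v_{>j}^{*}$ means $(v_{>j})^{*}$. We have $D_{\ell} = 0$, because $v_{>\ell}^{*}c_{\ell}w_{>\ell}$ either lies in $\B$ or is a reduced word once $c_{\ell}$ is absorbed in a neighbouring letter. For $1\leqslant j\leqslant\ell$, write $a_{j}^{*}c_{j-1}b_{j} = c_{j} + y$ with $y\in\A_{i_{j}}^{\circ}$. The word $v_{>j}^{*}yw_{>j}$ is reduced, so
\begin{align*}
D_{j-1} - D_{j} & = \ph(v_{>j}^{*})\big[\ph(a_{j}^{*}c_{j-1}b_{j}) - \ph(a_{j}^{*})\ph(c_{j-1}b_{j})\big]\ph(w_{>j}) \\
& = \ph(v_{>j}^{*})\,\big\langle\eta_{i_{j}}^{\circ}(a_{j}), c_{j-1}\xi_{i_{j}}^{\circ}(b_{j})\big\rangle\,\ph(w_{>j})
\end{align*}
by \eqref{eq:covariance}. As $c_{j-1} = \E(v_{<j}^{*}w_{<j})$, this is the inner product of the $j$-th terms of $\Theta(v)$ and $\Xi(w)$. All other pairs of terms of the two sums are orthogonal, since they lie in different spaces $L_{i}$ or have prefixes of different types. Hence
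\begin{equation*}
\langle\Theta(v), \Xi(w)\rangle = \ph(v^{*})\ph(w) + D_{0} - D_{\ell} = \ph(v^{*}w).
\end{equation*}

\emph{The norms.} For $u\in\Ir(\HH)$ we have $\|\Xi(u)\| = 1$, so it is enough to consider an alternating product $u = u^{1}\otimes\dots\otimes u^{n}$. Set
\begin{equation*}
F_{j} = |\ph_{i_{j}}(u^{j})|^{2} \quad\text{and}\quad P_{j} = 1\otimes\dots\otimes 1\otimes F_{j+1}\otimes\dots\otimes F_{n},
\end{equation*}
so that $P_{0} = |\ph(u)|^{2}$ and $P_{n} = 1$. Since $1 - F_{j}\geqslant 1 - q^{2}$, inequality \eqref{eq:pythagoras} gives
\begin{equation*}
|\xi_{i_{j}}^{\circ}(u^{j})|^{2}\leqslant 1 - F_{j} + \kappa(C)\leqslant M(1 - F_{j}).
\end{equation*}
Applying \eqref{eq:Xi} to the entries of $u$, we can write $\Xi(u) = \ph(u)\oplus\sum_{j}T_{j}$. The operators $T_{j}$ have orthogonal ranges, because they involve prefixes of different lengths. The prefixes in $T_{j}$ are the entries of the unitary matrix $t = u^{1}\otimes\dots\otimes u^{j-1}$, and $\sum_{\alpha}\E(t_{\alpha\beta}^{*}t_{\alpha\gamma}) = \delta_{\beta\gamma}1$. Therefore
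\begin{equation*}
|T_{j}|^{2} = 1\otimes\dots\otimes 1\otimes|\xi_{i_{j}}^{\circ}(u^{j})|^{2}\otimes F_{j+1}\otimes\dots\otimes F_{n}\leqslant M(P_{j} - P_{j-1}).
\end{equation*}
Summing over $j$, we get $|\Xi(u)|^{2}\leqslant P_{0} + M(1 - P_{0})\leqslant M$. The same argument applies to $\Theta$.
\end{proof}

The same estimate allows us to truncate. Let $\ph^{(n)}$ be the functional which agrees with $\ph$ on the summands of length $n$ in \eqref{eq:words} and vanishes on the others, with $\ph^{(0)} = \eps\circ\E$.

\begin{cor}\label{cor:series}
Let $\ph$ be the free product of unital invariant functionals with $\|\ph_{i}\|_{cb}\leqslant C$, and let $0 < r < 1/C$. Then
\begin{equation*}
\Big\|\sum_{n\geqslant 0}r^{n}\ph^{(n)}\Big\|_{cb}\leqslant 1 + \frac{\kappa(C)}{1 - r^{2}C^{2}} \quad\text{and}\quad \sum_{n\geqslant 0}r^{n}\|\ph^{(n)}\|_{cb} < \infty.
\end{equation*}
\end{cor}

\begin{proof}
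For $z\in\C$ with $|z| < 1/C$, the functional $\Phi_{z} = \sum_{n}z^{n}\ph^{(n)}$ is the free product of the unital invariant functionals $z\ph_{i} + (1-z)\eps\circ\E$. Their completely bounded norms are at most $|z|C + |1-z|$, and by \eqref{eq:sup} Proposition \ref{prop:main} applies to them with $q = |z|C$. For $z = r$ we have $rC + 1 - r\leqslant C$, which gives the first inequality.

Now fix $\rho\in(r, 1/C)$. On the circle $|z| = \rho$ we have $|z|C + |1-z|\leqslant 3$, hence $\|\Phi_{z}\|_{cb}\leqslant M' := 1 + \kappa(3)/(1 - \rho^{2}C^{2})$. If $x$ is a matrix over $\A$, then $m_{\Phi_{z}}(x)$ is a polynomial in $z$ with coefficients $m_{\ph^{(n)}}(x)$. Cauchy's inequality thus yields $\|\ph^{(n)}\|_{cb}\leqslant M'\rho^{-n}$, and the series converges.
\end{proof}

It remains to choose the parameters in the right order. Note that the index set is arbitrary and that the quantum groups need not be unimodular.

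\begin{thm}\label{thm:main}
If the discrete quantum groups $\h{\G}_{i}$, $i\in I$, all satisfy $\Lambda_{cb}(\h{\G}_{i}) = 1$ and share a finite quantum subgroup $\h{\HH}$, then $\Lambda_{cb}(\ast_{\h{\HH}}\h{\G}_{i}) = 1$.
\end{thm}

\begin{proof}
Fix $\delta > 0$ and a finite set $W$ of reduced words, and write $|w|$ for the length of $w$. Choose first $r\in(0, 1)$ such that $|r^{|w|}\eps(w) - \eps(w)| < \delta$ for all $w\in W$, and then $C\in(1, 1/r)$ such that $\kappa(C)/(1 - r^{2}C^{2}) < \delta$.

On each $\A_{i}$, the counit is a pointwise limit of finitely supported functionals $\omega_{t}$ with $\|\omega_{t}\|_{cb}\leqslant\sqrt{C}$. Then $\omega_{t}(p)\to 1$, and the unital invariant functionals $\wt{\omega}_{t}/\omega_{t}(p)$ also converge to $\eps$. By Lemma \ref{lem:averaging} and Proposition \ref{prop:gilbert}, they are finitely supported and eventually have completely bounded norm at most $C$. For the finitely many indices $i$ occurring in $W$, let $\ph_{i}$ be such a functional. For the other indices, let $\ph_{i} = \eps\circ\E$. If the $\ph_{i}$ are chosen close enough to $\eps$ on the letters of the words in $W$, their free product satisfies $|r^{|w|}\ph(w) - \eps(w)| < \delta$ for all $w\in W$.

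Set $\psi = \sum_{n\leqslant d}r^{n}\ph^{(n)}$. For $d$ large, $\|\psi\|_{cb}\leqslant 1 + 2\delta$ by Corollary \ref{cor:series}, and $|\psi - \eps| < \delta$ on $W$, while $\psi = \eps$ on $\B$. On an alternating product, $\psi(u^{1}\otimes\dots\otimes u^{n})$ vanishes unless $n\leqslant d$ and each $u^{j}$ is in the support of $\ph_{i_{j}}$. Only finitely many alternating products meet these conditions, so $\psi$ is finitely supported. As $\B$ and the reduced words span $\A$, the theorem follows.
\end{proof}

\section{Relative amenability}\label{sec:relative}

In this section $\h{\HH}$ is an arbitrary quantum subgroup of a discrete quantum group $\h{\G}$, and $p_{\HH}\in\ell^{\infty}(\h{\G})$ is the central projection corresponding to $\Ir(\HH)$. The coproduct $\h{\D}$ of $\ell^{\infty}(\h{\G})$ restricts to a left action of $\h{\G}$ on the quotient
\begin{equation*}
Q = \ell^{\infty}(\h{\G}/\h{\HH}) = \{x\in\ell^{\infty}(\h{\G}) : \h{\D}(x)(1\otimes p_{\HH}) = x\otimes p_{\HH}\}.
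\end{equation*}
For a state $m$ on $Q$, not necessarily normal, and a von Neumann algebra $R$, the slice map $\imath\otimes m : R\overline{\otimes}Q\to R$ is defined by $\omega((\imath\otimes m)(z)) = m((\omega\otimes\imath)(z))$ for $\omega\in R_{*}$. It is a unital contractive $R$-bimodule map. Following \cite{F15}, $\h{\G}$ is \emph{amenable relative to} $\h{\HH}$ if some state $m$ satisfies $(\imath\otimes m)\h{\D}(x) = m(x)1$ for all $x\in Q$. Two von Neumann algebras are \emph{amenably equivalent} \cite{AD} if each is the range of a norm-one projection on a von Neumann algebra which contains it and is Morita equivalent to the other.

The following result is obtained in \cite{F15} through the biduality theorem for crossed products. A standard slice map argument can replace that step. The Morita equivalence is quoted from the same source as in \cite{F15}.

\begin{thm}[Freslon]
If $\h{\G}$ is amenable relative to $\h{\HH}$, the von Neumann algebras $L^{\infty}(\G)$ and $L^{\infty}(\HH)$ are amenably equivalent.
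\end{thm}

\begin{proof}
The conditional expectation $\E : L^{\infty}(\G)\to L^{\infty}(\HH)$ gives one direction. The crossed product $P\subset B(L^{2}(\G))\overline{\otimes}Q$, generated by $\h{\D}(Q)$ and $L^{\infty}(\G)\otimes 1$, is Morita equivalent to $L^{\infty}(\HH)$ by \cite[Rmk 4.3]{Va}. It is therefore enough to check that $\imath\otimes m$ maps $P$ into $L^{\infty}(\G)$.

The right regular representation of $\h{\G}$ is a unitary $V\in L^{\infty}(\G)'\overline{\otimes}\ell^{\infty}(\h{\G})$ whose first leg generates $L^{\infty}(\G)'$ and which satisfies $\h{\D}(x) = V(x\otimes 1)V^{*}$ (see \cite{KV}). The identity $(\imath\otimes\h{\D})(z) = V_{12}z_{13}V_{12}^{*}$ holds on the generators of $P$, hence for every $z\in P$. Slicing the third leg by $m$ shows that $y = (\imath\otimes m)(z)$ satisfies $y\otimes 1 = V(y\otimes 1)V^{*}$. Thus $y$ commutes with $L^{\infty}(\G)'$, i.e. $y\in L^{\infty}(\G)$.
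\end{proof}

\end{document}
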